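# The Bercovici–Pata theorem for tree convolutions: universality and failure of the converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Jekel and Wang proved that every classical limit theorem for identically distributed summands has an analogue for each tree convolution, and asked about the converse. We prove that all tree convolutions have the classical tight arrays and the classical domains of attraction, satisfy Khintchine's theorem, and satisfy the converse at every limit law of mean zero. In general, however, the converse is false. For trees with a leaf at the root, it holds at all symmetric laws with a moment of some positive order if and only if the degree polynomial of the tree has no zero in the open unit disc. We also classify the stable laws and realize every tree convolution by a sum of unbounded self-adjoint operators.

## 1. Introduction

### Setting

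Let $\mathcal P$ be the space of probability measures on $\mathbb R$ with the weak topology, and let $\mathbb H$ be the upper half-plane. For $\mu\in\mathcal P$ put
$$G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad F_\mu=1/G_\mu,\qquad p_\mu(z)=F_\mu(z)-z .$$
Boolean powers are defined by $p_{\mu^{\uplus t}}=tp_\mu$. We write $b\cdot\mu$ for the dilation of $\mu$ by $b$.

Jekel and Liu [JL] attached an independence and an $N$-ary convolution $\boxplus_T$ to each rooted tree $T$ of alternating words in $N$ letters. These include the free, Boolean and monotone convolutions and their mixtures along digraphs. Davis, Jekel and Wang [DJW] extended $\boxplus_T$ to all probability measures. We abbreviate $\boxplus_T(\mu,\dots,\mu)$ to $\boxplus_T(\mu)$; its defining recursion is (2) below. Iterating this map $k$ times gives $\boxplus_{T^{\circ k}}$, where $T^{\circ k}$ is the $k$-fold operadic composition of $T$.

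Let $d(v)$ be the number of children of a vertex $v$, and let $n(T)$ be the number of children of the root. Put
$$\Lambda_T(\lambda)=\boxplus_T\big(\lambda^{\uplus 1/n(T)}\big).$$
Call a sequence of trees $(T_\ell)$ **admissible** if

- $n_\ell:=n(T_\ell)\to\infty$;
- for some $M\ge1$, we have $d(v)\le Mn_\ell$ for all $\ell$ and all $v\in T_\ell$;
- $\Lambda_{T_\ell}$ converges pointwise to a map $\Lambda:\mathcal P\to\mathcal P$.

For every $T$ with $n(T)\ge2$, the sequence $(T^{\circ k})$ is admissible [DJW, Lemma 3.16, Theorem 6.3]. Its limit map is denoted $\mathbb{BP}_T$. The digraph sequences of [JOW, Theorem 1.1] are also admissible.

### Previous results

Bercovici and Pata [BP, Theorem 6.3] proved that, for $n_\ell\to\infty$,
$$\mu_\ell^{*n_\ell}\text{ converges}\iff\mu_\ell^{\uplus n_\ell}\text{ converges}\iff\mu_\ell^{\boxplus n_\ell}\text{ converges}.\tag{1}$$
The limits determine each other. This gives a bijection $\lambda\mapsto\lambda_*$ from $\mathcal P$ (the Boolean limits) onto the classical infinitely divisible laws.

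Anshelevich and Williams [AW] added monotone convolution, assuming that the monotone limit is infinitely divisible. Soong and Hasebe [SH] recently showed that this assumption is automatic.

For general trees, Jekel and Liu [JL, §9] constructed a Bercovici–Pata bijection under bounded-support assumptions. For arbitrary measures, classical convergence implies convergence of $\boxplus_{T_\ell}(\mu_\ell)$. This is due to [DJW] for iterated trees and to Jekel, Oussi and Wysoczański [JOW] for digraphs.

Questions 8.1, 8.2, 8.3 and 8.8 of [DJW] ask about the converse, the injectivity of $\mathbb{BP}_T$, the stable laws, and unbounded operator models. To my knowledge they have remained open. We answer them here.

### New results

Say that **the converse holds at $\nu$** if $\boxplus_{T_\ell}(\mu_\ell)\to\nu$ always implies that $\mu_\ell^{*n_\ell}$ converges. In Theorems A–C, $(T_\ell)$ is any admissible sequence. Whenever $\mathbb{BP}_T$ appears, $n=n(T)\ge2$.

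**Theorem A (tightness and Khintchine's theorem).**

(a) The sequence $\boxplus_{T_\ell}(\mu_\ell)$ is tight if and only if $\mu_\ell^{*n_\ell}$ is tight.

(b) The map $\Lambda$ is continuous and proper. We have $\boxplus_{T_\ell}(\mu_\ell)\to\nu$ if and only if $\mu_\ell^{\uplus n_\ell}$ is tight and all its limit points lie in $\Lambda^{-1}(\nu)$. Thus the converse holds at $\nu$ exactly when $\nu$ has at most one preimage.

(c) The possible limits for $(T^{\circ k})$ are exactly the $T$-infinitely divisible laws, that is, those lying in the range of $\boxplus_{T^{\circ k}}$ for every $k$. They form the closed set $\mathbb{BP}_T(\mathcal P)$.

**Theorem B (domains of attraction and stable laws).**

(a) Suppose $\sup n_{\ell+1}/n_\ell<\infty$. Let $\mu_\ell$ be the law of $(X-c_\ell)/a_\ell$, where $X$ is a fixed random variable, $a_\ell>0$ and $c_\ell\in\mathbb R$. Then $\boxplus_{T_\ell}(\mu_\ell)$ converges if and only if $\mu_\ell^{*n_\ell}$ converges.

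(b) For $b>0$, the map $\lambda_*\mapsto\mathbb{BP}_T(\lambda)$ is a bijection from the classical strictly semistable laws with $\lambda_*^{*n}=b\cdot\lambda_*$ onto the solutions of $\boxplus_T(\nu)=b\cdot\nu$.

For general arrays the tree matters. Define its **degree polynomial**
$$P_T(x)=\sum_{j\text{ child of the root}}x^{d(j)}.$$

**Theorem C (the converse for light tails).** The converse holds at $\nu$ in each of the following cases:

(a) $\nu$ has mean zero;

(b) $\nu=\Lambda(\lambda)$ with $\lambda$ determined by its moments, as in the Poisson limit theorem;

(c) $\nu$ has finite mean, $T_\ell=T^{\circ\ell}$, and $P_T$ has no zero on the unit circle.

**Theorem D (the dichotomy).** Suppose that some child of the root of $T$ is a leaf, that is, $P_T(0)\neq0$. Consider the sequence $(T^{\circ k})$.

(a) If $P_T$ has no zero in the open unit disc, the converse holds at every symmetric law with a finite absolute moment of some positive order.

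(b) If $P_T$ has a zero in the open unit disc, some law of that kind has continuum many preimages under $\mathbb{BP}_T$, so the converse fails. If symmetry is not required, the law can be chosen with a finite absolute moment of any prescribed order in $(0,1)$.

The leaf hypothesis holds for every finite digraph with a sink, and so for every bm-independence [W] on a finite poset. Here are three examples.

| Operation | $P_T$ | Case |
|---|---|---|
| $\mu\rhd(\mu\uplus\mu)$ | $2+x^2$ | (a) |
| $\mu\rhd\mu\rhd\mu$ | $1+x+x^2$ | (a), with zeros on the circle |
| $(\mu\uplus\mu)\rhd\mu$ | $1+2x$ | (b) |

**Theorem E (operator model).** Let $X_1,\dots,X_N$ be self-adjoint operators with laws $\mu_1,\dots,\mu_N$. The sum of their copies on the $T$-free product Hilbert space is self-adjoint on the intersection of the domains, and its law is $\boxplus_T(\mu_1,\dots,\mu_N)$.

We do not determine every fibre of every map $\mathbb{BP}_T$. In particular, Theorem D does not cover trees without a leaf at the root, and its positive half does not cover asymmetric laws.

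## 2. The basic estimate

We use the following standard facts; see [BV], [DJW, §2] and [SH, §2]. The map $\mu\mapsto p_\mu$ is a bijection onto
$$\mathcal N=\{p:\mathbb H\to\mathbb H\cup\mathbb R\text{ holomorphic}:\ p(iy)/y\to0\text{ as }y\to\infty\}.$$
Each $p\in\mathcal N$ has a Nevanlinna representation $p(z)=c+\int\frac{1+xz}{x-z}\,d\sigma(x)$, with $c$ real and $\sigma$ a finite positive measure. Weak convergence corresponds to locally uniform convergence in $\mathcal N$, or equivalently to pointwise convergence on a half-line $\{iy:y>y_0\}$. A family is tight if and only if $p(iy)/y\to0$ uniformly over it. In that case $p(z)/z\to0$ uniformly over the family as $z\to\infty$ nontangentially.

We identify $\mathcal P$ with $\mathcal N$. Let $n=n(T)$ and $q=np_\mu$. For $v\in T$, let $\omega_v$ be the $F$-transform of the convolution of copies of $\mu$ over the subtree rooted at $v$. By [DJW, Theorem 4.1],
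$$\omega_v(z)=z+\frac1n\sum_{u\text{ child of }v}q(\omega_u(z)),\qquad (\Lambda_Tq)(z)=\omega_{\rm root}(z)-z.\tag{2}$$
The same theorem gives continuity in the tree and the measures. Truncating the tree therefore shows that $(\omega_v)$ is the limit of the iterates of (2) started at $\omega_v=z$.

The next lemma follows from the Schwarz–Pick inequality, which is also the main tool of [SH] in the monotone case.

**Lemma 1.** Let $q\in\mathcal N$, $y=\operatorname{Im}z>0$, and $|w-z|\le\theta y$ with $\theta\le\frac12$. Then
$$|q(w)-q(z)|\le2\theta|q(z)|,\qquad|\operatorname{Im}q(w)-\operatorname{Im}q(z)|\le2\theta\operatorname{Im}q(z),\qquad|q'(w)|\le4|q(z)|/y.$$

*Proof.* We may assume $q$ is not a real constant. Schwarz–Pick gives $|q'(\zeta)|\le\operatorname{Im}q(\zeta)/\operatorname{Im}\zeta$. Hence $\log q$ and $\log\operatorname{Im}q$ change by at most $-\log(1-\theta)$ along $[z,w]$. This gives the first two bounds. The third follows from $|q'(w)|\le|q(w)|/\operatorname{Im}w$. ∎

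**Lemma 2.** Suppose $t_v:=d(v)/n\le M$ for all $v\in T$. Let $Q=\Lambda_Tq$ and $y=\operatorname{Im}z$. Assume $|q(z)|\le\varepsilon y$, where $\varepsilon\le\varepsilon_0:=1/(16M)$.

(a) The family $(\omega_v(z))$ is the only solution of (2) with $\sup_v|\omega_v-z|\le y/2$. It satisfies
$$|\omega_v(z)-z-t_vq(z)|\le4M\varepsilon\,t_v|q(z)|.$$

(b) We have $|Q(z)-q(z)|\le4M\varepsilon|q(z)|$ and $|\operatorname{Im}Q(z)-\operatorname{Im}q(z)|\le4M\varepsilon\operatorname{Im}q(z)$.

(c) Suppose also $\tilde q\in\mathcal N$ and $|\tilde q(z)|\le\varepsilon y$. Put $D=q-\tilde q$. With $j$ running over the children of the root,
$$\Big|(\Lambda_Tq-\Lambda_T\tilde q)(z)-\frac1n\sum_jD(\omega_j(z))\Big|\le6M\varepsilon\sup_{v\ne\rm root}|D(\omega_v(z))|.$$

*Proof.* By Lemma 1, the right side of (2) maps families within $y/2$ of $z$ to families within $2M\varepsilon y$ of $z$. Its Lipschitz constant in the supremum norm is at most $4M\varepsilon\le\frac14$. This gives uniqueness. Lemma 1 with $\theta=2M\varepsilon$ gives the estimates in (a) and (b).

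For (c), subtract the two recursions:
$$\omega_v-\tilde\omega_v=\frac1n\sum_u\big[D(\omega_u)+\tilde q(\omega_u)-\tilde q(\tilde\omega_u)\big].$$
Let $\Delta=\sup_v|\omega_v-\tilde\omega_v|$, and let $K$ be the supremum in (c). Then $\Delta\le MK+\Delta/4$. At the root, the error term is at most $4\varepsilon\Delta\le6M\varepsilon K$. ∎

Part (b) passes to the limit map $\Lambda$. In particular,
$$t^{-1}\Lambda(tq)\to q\qquad(t\downarrow0).\tag{3}$$
We will also use [DJW, Lemma 7.2]: the maps $\boxplus_T$ and $\mathbb{BP}_T$ commute with dilations and reflection, and
$$\boxplus_T(\mathbb{BP}_T(\lambda))=\mathbb{BP}_T(\lambda^{\uplus n}).\tag{4}$$

## 3. Proof of Theorem A

Let $Q=\Lambda_{T_\ell}q$ or $Q=\Lambda q$. We claim that, for $\delta<\frac34\varepsilon_0$,
$$\sup_{y\ge y_0}\frac{|Q(iy)|}y\le\delta\quad\Longrightarrow\quad\sup_{y\ge y_0}\frac{|q(iy)|}y\le\frac43\delta.\tag{5}$$
The function $|q(iy)|/y$ is continuous and tends to $0$. It never equals $\varepsilon_0$ on $[y_0,\infty)$, since at such a point Lemma 2(b) would give $|Q(iy)|/y\ge\frac34\varepsilon_0$. So it stays below $\varepsilon_0$ there, and Lemma 2(b) gives (5).

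Put $q_\ell=n_\ell p_{\mu_\ell}$. By (5) and Lemma 2(b), the sequence $\Lambda_{T_\ell}q_\ell$ is tight exactly when $q_\ell$ is. Applying (1) to subsequences proves (a).

Let $q,\tilde q$ range over a compact set. For large $y$ and all $\ell$, Lemma 2(c) gives
$$|(\Lambda_{T_\ell}q-\Lambda_{T_\ell}\tilde q)(iy)|\le2\sup_{|w-iy|\le y/2}|q(w)-\tilde q(w)|.$$
Hence $\Lambda$ is continuous, and $q_\ell\to q$ implies $\Lambda_{T_\ell}q_\ell\to\Lambda q$, also along subsequences. Properness follows from (5), and the convergence criterion follows from (a). If $\nu$ has two preimages, letting $q_\ell$ alternate between them violates the converse. This proves (b).

By (b), the set of limits is the range of $\Lambda$, which is closed by properness. A $T$-infinitely divisible law is trivially a limit, and (4) shows that every $\mathbb{BP}_T(\lambda)$ is $T$-infinitely divisible. This proves (c). ∎

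## 4. Proof of Theorem B

**(a)** One implication follows from (1) and Theorem A. For the other, suppose $\boxplus_{T_\ell}(\mu_\ell)\to\nu$, and put $Q=p_\nu$. By Theorem A, the sequence $q_\ell=n_\ell p_{\mu_\ell}$ is tight, and its limit points form a compact set $\mathcal C\subset\Lambda^{-1}(Q)$. We must show that $\mathcal C$ is a single point.

Put $V_q(z)=\operatorname{Im}q(z)/\operatorname{Im}z$. We first show that $V_q$ is the same for all $q\in\mathcal C$. If $Q$ is a real constant, Lemma 2(b) gives $V_q=0$. Otherwise it shows that every $V_q$ is positive and that, for each $z\in\mathbb H$,
$$\sup_{q\in\mathcal C}\Big|\frac{V_q(rz)}{V_Q(rz)}-1\Big|\to0\qquad(r\to\infty).\tag{6}$$

*Claim.* For $q\in\mathcal C$ and $t_0>1$, there are $t\ge t_0$, $b>0$ and $\tilde q\in\mathcal C$ with
$$V_q(z)=tV_{\tilde q}(bz)\qquad(z\in\mathbb H).\tag{7}$$

Take a subsequence along which $q_\ell\to q$. Let $\ell'$ be the largest index below $\ell$ with $n_{\ell'}\le n_\ell/t_0$. Then $\ell'\to\infty$, and $n_\ell/n_{\ell'}$ is bounded. Passing to a further subsequence, assume $n_\ell/n_{\ell'}\to t$ and $q_{\ell'}\to\tilde q$.

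Write $\mu_\ell$ as the image of $\mu_{\ell'}$ under $x\mapsto(x-e_\ell)/b_\ell$, with $b_\ell>0$. By (1), both $\mu_\ell^{*n_\ell}$ and $\mu_{\ell'}^{*n_\ell}$ converge to nondegenerate laws. The convergence of types theorem [GK] shows that $b_\ell\to b\in(0,\infty)$ and that $n_\ell e_\ell$ converges. So $e_\ell\to0$. Now (7) is the limit of the identity
$$V_{q_\ell}(z)=(n_\ell/n_{\ell'})\,V_{q_{\ell'}}(b_\ell z+e_\ell).$$

In (7), $b\to\infty$ as $t\to\infty$. Indeed, $V_{\tilde q}(iy)$ decreases in $y$ by the Nevanlinna representation, and for fixed $y$ it has a positive minimum over $\mathcal C$.

Given $q_1,q_2\in\mathcal C$, apply (7) to both and let $t_1,t_2\to\infty$. By (6),
$$V_{q_1}(z)=t_1V_{\tilde q_1}(b_1z)\sim t_1V_{q_2}(b_1z)=t_1t_2V_{\tilde q_2}(b_1b_2z)\sim t_1t_2V_Q(b_1b_2z).$$
The last expression is symmetric in the two indices, so $V_{q_1}=V_{q_2}$.

In all cases, then, $q_1-q_2$ is a real constant $c$. Apply Lemma 2(c) at a high point $iy$ and let $\ell\to\infty$. This gives $|c|\le6M\varepsilon_0|c|$, so $c=0$.

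**(b)** By (1), the bijection $\lambda\mapsto\lambda_*$ respects dilations and convolution powers. So the condition on $\lambda_*$ is equivalent to $\lambda^{\uplus n}=b\cdot\lambda$.

For such $\lambda$, (4) shows that $\nu=\mathbb{BP}_T(\lambda)$ solves $\boxplus_T(\nu)=b\cdot\nu$. Moreover $b^{-k}\cdot\nu=\mathbb{BP}_T(\lambda^{\uplus n^{-k}})$. By (3), $\lambda$ is therefore the limit of $\lambda_k:=(b^{-k}\cdot\nu)^{\uplus n^k}$. This proves injectivity.

Conversely, let $\boxplus_T(\nu)=b\cdot\nu$. Then $\boxplus_{T^{\circ k}}(b^{-k}\cdot\nu)=\nu$ for all $k$. By (a), $\lambda_k$ converges to some $\lambda$ with $\mathbb{BP}_T(\lambda)=\nu$. Since $\lambda_k^{\uplus n}=b\cdot\lambda_{k+1}$, we obtain $\lambda^{\uplus n}=b\cdot\lambda$. ∎

## 5. Proof of Theorem C

Near suitable points far from the origin, the difference of two functions in $\mathcal N$ looks like a pure exponential.

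**Lemma 3.** Let $q\ne\tilde q$ be in $\mathcal N$, and let $D=q-\tilde q$. There is $a\ge0$ with the following properties. First, $D(iy)=O(y^2e^{-ay})$. Second, for every sequence $y_k\to\infty$ there are points $z_k=iy_k+o(y_k)$ such that
$$D(z_k+u)/D(z_k)\to e^{iau}\quad\text{locally uniformly in }u\in\mathbb C.$$

*Proof.* The function
$$\frac1{\tilde q+i}-\frac1{q+i}=\frac{D}{(q+i)(\tilde q+i)}$$
is bounded by $1$. Removing its Blaschke product $B$, we can write it as $B(z)e^{iaz+ih(z)}$ with $a\ge0$ and $h\in\mathcal N$. This gives the first property.

On the disc $\Delta_y=\{|z-iy|<y/2\}$, Schwarz–Pick shows that $h'$, $q'/(q+i)$ and $\tilde q'/(\tilde q+i)$ tend uniformly to $0$ as $y\to\infty$. If $\zeta_m$ are the zeros of $B$, then
$$\Big|\frac{B'(z)}{B(z)}\Big|\le\sum_m\frac{2\operatorname{Im}\zeta_m}{|z-\zeta_m||z-\bar\zeta_m|}.$$
The area average of this over $\Delta_y$ is at most $C\sum_m\operatorname{Im}\zeta_m/(y+|\zeta_m|)^2$. This tends to $0$ by the Blaschke condition and dominated convergence. So the average $e_k$ of $|D'/D-ia|$ over $\Delta_{y_k}$ tends to $0$.

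Choose $r_k\to0$ and $R_k\to\infty$ with $R_k=o(y_k)$ and $e_kR_k^2/r_k^2\to0$. By Fubini's theorem, there are $z_k$ with $|z_k-iy_k|<r_ky_k$ and
$$\int_{|u|<R_k}\big|(D'/D)(z_k+u)-ia\big|\,dA(u)\to0.$$
Suppose $D(z_k+\cdot)$ had a zero in $|u|<R_k-1$. By the argument principle, the integral over the annulus $R_k-1<|u|<R_k$ would be at least $2\pi$. So for large $k$ there is no such zero. The mean value property now gives $(D'/D)(z_k+u)\to ia$ locally uniformly. Integrating finishes the proof. ∎

Let $\rho_\ell$ be the distribution of $d(j)/n_\ell$ for a uniformly chosen child $j$ of the root of $T_\ell$. Let $\rho$ be any limit point of $(\rho_\ell)$. It is supported in $[0,M]$.

**Proposition 4.** Suppose $\Lambda q=\Lambda\tilde q=Q$ with $q\ne\tilde q$, and let $a$ be as in Lemma 3. Then either $|Q(iy)|\to\infty$, or $Q(iy)$ has a finite limit $w$ with
$$\int e^{iawt}\,d\rho(t)=0.\tag{8}$$
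In the second case $w\neq0$ and $a>0$.

*Proof.* Suppose $Q(iy_k)\to w\in\mathbb C$ with $y_k\to\infty$, and take $z_k$ from Lemma 3. By Lemmas 1 and 2(b), both $q(z_k)$ and $\tilde q(z_k)$ tend to $w$. By Lemma 2(a), $\omega_v(z_k)=z_k+t_vw+o(1)$, uniformly in $\ell$ and $v\in T_\ell$. Lemma 2(c) then gives
$$\frac{(\Lambda_{T_\ell}q-\Lambda_{T_\ell}\tilde q)(z_k)}{D(z_k)}=\int e^{iawt}\,d\rho_\ell(t)+o(1)\qquad(k\to\infty),$$
uniformly in $\ell$. Let $\ell\to\infty$ along a subsequence with $\rho_\ell\to\rho$, and then let $k\to\infty$. This proves (8) for every finite cluster value $w$.

The left side of (8) is entire in $w$ and equals $1$ when $aw=0$. So it has only countably many zeros. The cluster set of $Q(iy)$ in the Riemann sphere is connected, and is therefore a single point. ∎

If $\nu$ has finite mean $m$, dominated convergence gives $p_\nu(iy)\to-m$. Theorem C(a) follows at once.

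For (b), suppose $\tilde\lambda$ is a second preimage. Since $\lambda$ has finite mean, $Q(iy)$ is bounded as $y\to\infty$, so $a>0$. Then $G_\lambda(iy)-G_{\tilde\lambda}(iy)$ decays exponentially. By the Hamburger–Nevanlinna theorem [A, Theorem 3.2.1], a measure has moments $m_k$ of all orders exactly when its Cauchy transform has the asymptotic expansion $\sum m_k(iy)^{-k-1}$. So $\tilde\lambda$ has the same moments as $\lambda$, a contradiction.

For (c), a child $(j,i)$ of the root of $T_1\circ T_2$ has $d_{T_1}(j)\,n(T_2)+d_{T_2}(i)$ children [DJW, proof of Lemma 3.16]. Hence, for $(T^{\circ k})$,
$$\int e^{i\xi t}\,d\rho(t)=\prod_{r\ge1}\frac{P_T(e^{i\xi/n^r})}{n}.$$
The product converges absolutely. Under the hypothesis of (c) it has no real zero, so (8) fails at $w=-m$. ∎

**Example.** The exceptional case (8) does occur. Let $c=\pi+i\log2$, so that $e^{ic}=-\frac12$, and let $g(s)=s+e^{is}/20$. For $z\in\mathbb H$, the contraction principle gives a unique $s$ with $|s-z|\le1$ and $g(s)=z$. Put
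$$F(z)=g(s+c)=z+c-\tfrac3{40}e^{is}.$$
Then $F=F_\mu$ for a law $\mu$ that is not Cauchy. However,
$$2F(F(z))-F(z)=2g(s+2c)-g(s+c)=z+3c.$$
So $(\mu\uplus\mu)\rhd\mu$ is a Cauchy law, which also has the root $F(z)=z+c$.

The digraph with all edges from $2\ell$ sources to $\ell$ sinks has the same map $\Lambda_{T_\ell}$ for every $\ell$, and $\ell=1$ gives the operation above. Hence the converse of [JOW, Theorem 1.1] fails at a Cauchy law.

## 6. Proof of Theorem D(a)

Let $\Gamma=\{z:|\arg z-\pi/2|\le\pi/6\}$. We have the identity
$$\frac{p_\nu(z)}{F_\nu(z)}=\int\frac{x}{x-z}\,d\nu(x).\tag{9}$$
It shows that a finite absolute moment of order $\alpha\in(0,1]$ implies $p_\nu(z)=O(|z|^{1-\alpha})$ as $z\to\infty$ in $\Gamma$.

**Proposition 5.** Suppose $P=P_T$ has no zero in the open unit disc. Let $\nu$ be symmetric, and suppose $Q=p_\nu$ is $O(|z|^{1-\alpha})$ at infinity in $\Gamma$, where $\alpha>0$. Then $\boxplus_T(\mu)=\nu$ has at most one solution.

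*Proof.* Let $\Lambda_Tq=\Lambda_T\tilde q=Q$ and $D=q-\tilde q$. If $P$ is constant, then $q=Q$. If $Q=0$, then $q=0$ by Lemma 2(b). So assume $r:=\deg P\ge1$ and $Q\ne0$. Constants below do not depend on $z$.

*Step 1: $|D|$ doubles in approximately the direction $Q(z)$.* For large $z\in\Gamma$, put
$$\varepsilon=|Q(z)/z|,\qquad\gamma=\frac1{(r+1)(2r+1)+2},\qquad\eta=\varepsilon^\gamma,\qquad L=\lceil\eta^{-r-1}\rceil.$$
Then $L^{2r+1}\varepsilon=O(\eta^2)$. Let $f(u)=D(z+uQ(z)/n)$. Let $\|f\|$ be the maximum of $|f|$ over the discs $|u-m|\le\eta m$, for $m=1,\dots,2L$. We claim that
$$\|f\|\ge2|f(0)|.\tag{10}$$

Let $E$ be the shift $Ef(u)=f(u+1)$. For integers $0\le m<L+r$, Lemmas 1 and 2 give
$$\omega_v\Big(z+m\frac{Q(z)}n\Big)=z+\big(m+d(v)(1+O(L\varepsilon))\big)\frac{Q(z)}n.$$
Apply Lemma 2(c), and then Cauchy's estimate on the discs above. The result is
$$|P(E)f(m)|\le C(L\varepsilon/\eta)\|f\|+C\varepsilon|f(0)|.\tag{11}$$

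Since $P(0)P(1)\ne0$, there are polynomials $A,B$ with
$$A(x)P(x)+B(x)\,x^L(1-x)^r=1,\qquad\deg B<r,\quad\deg A<L+r.\tag{12}$$
Here $B\equiv x^{-L}(1-x)^{-r}$ modulo $P$. Multiplication by $x^{-1}$ on the $r$-dimensional space $\mathbb C[x]/(P)$ has eigenvalues of modulus at most $1$. So the coefficients of $B$ are $O(L^{r-1})$. The Taylor coefficients of $1/P$ up to order $L+r$ are also $O(L^{r-1})$. Hence the absolute values of the coefficients of $A$ sum to $O(L^{2r})$.

Cauchy's estimate on the disc $|u-L|\le\eta L$ gives $|(1-E)^rf(m)|\le C(\eta L)^{-r}\|f\|$ for $L\le m<L+r$. Substitute $E$ for $x$ in (12), apply the result to $f$ at $0$, and use (11):
$$|f(0)|\le C\Big(\frac{L^{2r+1}\varepsilon}\eta+\frac1{\eta^rL}\Big)\|f\|+CL^{2r}\varepsilon|f(0)|\le C\eta\big(\|f\|+|f(0)|\big).$$
This proves (10) for large $z$. So there is a point
$$z'=z+\tfrac mnQ(z)(1+O(\eta)),\qquad1\le m\le2L,$$
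with $|D(z')|\ge2|D(z)|$.

*Step 2: the doubling can be repeated forever.* Let $\vartheta=\arg z-\pi/2$. By symmetry, the Nevanlinna representation reads
$$\frac{Q(z)}z=\int\frac{1+x^2}{x^2-z^2}\,d\sigma(x).$$
Hence $Q(z)/z=\varepsilon e^{-i\psi}$ with $\psi$ between $0$ and $2\vartheta$. Put $h=m\varepsilon/n$, which is $O(\eta)$. Then $\log(z'/z)=h(e^{-i\psi}+O(\eta))$. For large $z\in\Gamma$, this gives
$$h/4\le\log|z'/z|\le\log\tfrac32,\qquad|\vartheta'|\le\max(|\vartheta|,h)+C\eta h.$$

Start at $z_0=iy$ and iterate Step 1. As long as $z_0,\dots,z_{k-1}$ lie in $\Gamma$, we have $\eta_i\le C|z_i|^{-\alpha\gamma}$, and so
$$|\vartheta_k|\le\max_{i<k}h_i+C\sum_{i<k}\eta_ih_i\le Cy^{-\alpha\gamma}+C\int_y^\infty t^{-\alpha\gamma}\,\frac{dt}t.$$
For large $y$ this is less than $\pi/6$, so the sequence never leaves $\Gamma$. Since $|D(z)|\le|z|$ for large $z\in\Gamma$,
$$2^k|D(iy)|\le|D(z_k)|\le(3/2)^ky\qquad\text{for all }k.$$
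Thus $D(iy)=0$ for all large $y$, and $D=0$. ∎

Now let $\mathbb{BP}_T(\lambda)=\nu$, with $\nu$ as in Theorem D(a). Put $\nu_k=\mathbb{BP}_T(\lambda^{\uplus n^{-k}})$. By (4), $\boxplus_T(\nu_{k+1})=\nu_k$. By Lemma 2(b), each $p_{\nu_k}$ is $O(|z|^{1-\alpha})$ in $\Gamma$.

If $\nu_k$ is symmetric, Proposition 5 says that $\nu_{k+1}$ is its only root. The reflection of $\nu_{k+1}$ is also a root, so $\nu_{k+1}$ is symmetric. By induction, $\nu$ determines every $\nu_k$. By (3), it determines $\lambda$. ∎

## 7. Proof of Theorem D(b)

We construct a law with continuum many $T$-roots, each of which has an infinite chain of further roots. We work in a coordinate where (2) is a small perturbation of a linear difference equation, as one does with Fatou coordinates in parabolic dynamics. A zero of $P=P_T$ in the disc gives that equation a bounded homogeneous solution.

Write the zero as $e^{-\xi_0}$, with $\operatorname{Re}\xi_0>0$. Choose
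$$0<\beta_\pm<\tfrac\pi2\mp\arg\xi_0$$
so that $P(e^{-\xi})$ has no zero on the rays $\mathcal R_\pm=\{\arg\xi=\pm(\frac\pi2-\beta_\pm)\}$. This excludes only countably many values. Let
$$S=\{-\beta_-<\arg s<\beta_+\}.$$
This is a convex sector containing $1$, and $\operatorname{Re}(\xi_0s)>0$ on it. Fix
$$0<\alpha<\frac{\beta_++\beta_-}\pi,\qquad\theta=\frac{\pi\beta_-}{\beta_++\beta_-}.$$
Any $\alpha\in(0,1)$ is allowed for suitable $\beta_\pm$. For small $\alpha$ we may take $\beta_+=\beta_-$.

Let $\mathcal A_R$ be the Banach space of bounded continuous functions on $R+\overline S$ that are holomorphic in the interior, with the supremum norm. Constants in this section depend only on $T$, $S$ and $\alpha$.

### 7.1 The linear equation

With $j$ running over the children of the root, put
$$\mathcal L_\delta f(s)=\frac1n\sum_jf(s+\delta d(j)).$$

**Lemma 6.** The operator $\mathcal L_\delta$ has a linear right inverse $J_\delta$ on $\mathcal A_R$, with norm at most a constant $C_0$ independent of $R$ and $\delta>0$.

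*Proof.* By translation and scaling, assume $R=0$ and $\delta=1$. Then $\mathcal L_1=P_0(E)$, where $P_0=P/n$ and $E$ is the unit shift. Choose a linear polynomial $B$ such that
$$N(x):=1-B(x)P_0(x)=\sum_mN_mx^m$$
vanishes at $0$ and $1$.

Let $\partial_\pm$ be the ray $\arg s=\pm\beta_\pm$. Let $\Pi_\pm$ be the open half-plane containing $S$ whose boundary contains $\partial_\pm$. For $\zeta\in\overline{\Pi}_\pm$, define
$$k_\pm(\zeta)=\int_{\mathcal R_\pm}e^{-\xi\zeta}\,\frac{N(e^{-\xi})}{P_0(e^{-\xi})}\,d\xi.$$
Here $|e^{-\xi\zeta}|\le1$. The fraction is smooth on the ray and vanishes at $\xi=0$. It decays exponentially with all its derivatives, because $N(0)=0\ne P_0(0)$. Two integrations by parts give $|k_\pm(\zeta)|\le C/(1+|\zeta|^2)$. Also
$$P_0(E)k_\pm(\zeta)=\sum_{m\ge1}\frac{N_m}{\zeta+m}.$$

Orient $\partial S$ positively and set
$$J_1f(s)=B(E)f(s)-\frac1{2\pi i}\sum_\pm\int_{\partial_\pm}f(t)\,k_\pm(s-t)\,dt.$$
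The kernel bound shows that $J_1$ is bounded on $\mathcal A_0$. Since $N(1)=0$, the function $\sum_mN_m/(t-s-m)$ is $O(|t|^{-2})$. The residue theorem therefore gives $P_0(E)J_1f=B(E)P_0(E)f+N(E)f=f$. ∎

### 7.2 The recursion in a new coordinate

For $Y>0$, to be chosen last, put $s(z)=(e^{-i\theta}(z+iY))^\alpha$. Consider the substitution
$$p_\mu(z)=\delta\,\frac{f(s(z))}{s'(z)},\qquad\omega_v(z)=z+\frac{\delta U_v}{s'(z)}.\tag{13}$$
Write $s=s(z)$ and $\tau=\delta/s$. Near $x=0$ define
$$a(x)=\frac{(1+x/\alpha)^\alpha-1}{x},\qquad b(x)=(1+x/\alpha)^{1-\alpha}.$$
Both functions are holomorphic and equal $1$ at $0$. Since $(\omega_v+iY)/(z+iY)=1+\tau U_v/\alpha$, for small $\tau U_v$ we have
$$s(\omega_v)=s+\delta U_va(\tau U_v),\qquad s'(z)/s'(\omega_v)=b(\tau U_v).$$
So (2) becomes
$$U_v=\sum_{u\text{ child of }v}H(U_u),\qquad H(U)=b(\tau U)\,f\big(s+\delta Ua(\tau U)\big).\tag{14}$$
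This system does not involve $Y$.

**Lemma 7.** Fix a sufficiently small $\eta>0$. The following hold for all sufficiently large $R$ and all $\delta\in(0,1]$.

(a) If $f\in\mathcal A_R$ and $\|f-1\|\le\eta$, then (14) has a solution $U_v\in\mathcal A_R$ with $U_v=d(v)+O(\eta)$, obtained by iteration from $U_v=d(v)$. Put $\Psi_\delta f=U_{\rm root}/n$. The map $\Psi_\delta$ is $2$-Lipschitz on the ball $\|f-1\|\le\eta/2$.

(b) Suppose $\|f-1\|\le\eta/4$, $g\in\mathcal A_R$, and $e:=\|\Psi_\delta f-g\|\le\eta/(8C_0)$. Then $\Psi_\delta(f+J_\delta h)=g$ for some $h\in\mathcal A_R$ with $\|h\|\le2e$.

*Proof.* Choose $c>0$ so that the closed disc of radius $3c$ about $1$ lies in $S$. The same then holds about every integer $d\ge1$. Take $R$ so large that $|\tau|\le\eta^2$ on $R+\overline S$.

For $1\le d\le\max_vd(v)$, the function $H$ is defined and equals $1+O(\eta)$ on $|U-d|\le2c$. Hence $H'=O(\eta)$ on $|U-d|\le c$. Also $H(0)=f(s)=1+O(\eta)$. So (14) is a contraction on the families with $U_v=0$ at leaves and $|U_v-d(v)|\le c$ elsewhere. Its iterates converge uniformly. The limit therefore lies in $\mathcal A_R$ and depends holomorphically on $f$ along complex lines.

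By Cauchy's estimate, $u\mapsto f(s+\delta u)$ has derivative $O(\eta)$ on $|u-d|\le2c$. Thus $H(U_j)-f(s+\delta d(j))=O(\eta^2)$, and this difference is zero when $j$ is a leaf. So $W=\Psi_\delta-\mathcal L_\delta$ is $O(\eta^2)$ on the ball $\|f-1\|\le\eta$. By Cauchy's estimate along complex lines, $W$ is $O(\eta)$-Lipschitz on the ball of half that radius. Choose $\eta$ so that this Lipschitz constant is at most $\min(1,1/(2C_0))$. This proves (a).

The equation in (b) is equivalent to
$$h=g-\Psi_\delta f-\big[W(f+J_\delta h)-W(f)\big].$$
The right side is a $\frac12$-contraction of the ball $\|h\|\le2e$ into itself. ∎

We also take $\eta$ so small that $|\zeta-1|\le\eta$ implies $|\arg\zeta|<\alpha\min(\theta,\pi-\theta)$.

### 7.3 Infinite chains of roots

Put $\delta_k=n^{-k}$, $R_1=R$ and $R_{k+1}=R_k+Rn^{-k/2}$. Then $R_k$ increases to a finite limit $R_\infty$.

*The first root.* The function $\phi(s)=\exp(-\xi_0(s-R)/\delta_1)$ has norm $1$ in $\mathcal A_R$, and $\mathcal L_{\delta_1}\phi=0$. For small real $t$, apply Lemma 7(b) with $f=1+t\phi$ and $g=\Psi_{\delta_1}1$. This gives
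$$f_1^t=1+t\phi+J_{\delta_1}h_t,\qquad\Psi_{\delta_1}f_1^t=\Psi_{\delta_1}1,\qquad\|f_1^t-1\|\le\eta/8,$$
with $f_1^0=1$. These functions are distinct. Indeed, if $f_1^t=f_1^{t'}$, applying $\mathcal L_{\delta_1}$ gives $h_t=h_{t'}$, and then $t=t'$.

*Further roots.* Suppose $f_k^t\in\mathcal A_{R_k}$ and $\|f_k^t-1\|\le\eta/4$. On $R_{k+1}+\overline S$, Cauchy's estimate bounds its derivative by $Cn^{k/2}/R$. By (14),
$$\|\Psi_{\delta_{k+1}}f_k^t-f_k^t\|_{\mathcal A_{R_{k+1}}}\le C\delta_{k+1}n^{k/2}/R\le Cn^{-k/2}/R.$$
For large $R$, Lemma 7(b) gives $f_{k+1}^t\in\mathcal A_{R_{k+1}}$ with
$$\Psi_{\delta_{k+1}}f_{k+1}^t=f_k^t,\qquad\|f_{k+1}^t-f_k^t\|_{\mathcal A_{R_{k+1}}}\le2C_0Cn^{-k/2}/R.$$
Choose $R$ at the outset so that these bounds sum to at most $\eta/8$. Then the induction continues for all $k$, and $f_k^t$ converges uniformly on $R_\infty+S$ to some $f_\infty^t$.

*Return to measures.* On $\mathbb H$ we have $|s(z)|\ge Y^\alpha$ and
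$$-\beta_-<-\alpha\theta<\arg s(z)<\alpha(\pi-\theta)<\beta_+.$$
So $s(\mathbb H)\subset R_\infty+S$ for large $Y$. Fix such a $Y$. The function
$$1/s'(z)=\alpha^{-1}e^{i\alpha\theta}(z+iY)^{1-\alpha}$$
has argument between $\alpha\theta$ and $\pi-\alpha(\pi-\theta)$. By the choice of $\eta$, the functions
$$p_{\mu_k^t}=\delta_k\,\frac{f_k^t\circ s}{s'},\qquad p_{\lambda_t}=\frac{f_\infty^t\circ s}{s'}$$
belong to $\mathcal N$. They therefore define probability measures, and $(\mu_k^t)^{\uplus n^k}\to\lambda_t$.

For $z=iy$ with $y$ large, (13) turns the solution of (14) into a solution of (2) lying within $O(y^{1-\alpha})$ of $z$. By the uniqueness in Lemma 2(a), it is the true solution. The identity theorem now gives
$$\boxplus_T(\mu_{k+1}^t)=\mu_k^t,\qquad\boxplus_T(\mu_1^t)=\boxplus_T(\mu_1^0)=:\nu.$$
Thus $\boxplus_{T^{\circ k}}(\mu_k^t)=\nu$ and $\boxplus_{T^{\circ(k-1)}}(\mu_k^t)=\mu_1^t$. By Theorem A(b),
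$$\mathbb{BP}_T(\lambda_t)=\nu,\qquad\mathbb{BP}_T(\lambda_t^{\uplus1/n})=\mu_1^t.$$
The $\mu_1^t$ are distinct, so the $\lambda_t$ are distinct preimages of $\nu$.

Finally, $p_\nu(iy)=O(y^{1-\alpha})$. Taking real parts in (9) gives
$$\nu(|x|>y)\le2\int\frac{x^2}{x^2+y^2}\,d\nu(x)=O(y^{-\alpha}).$$
So $\nu$ has finite absolute moments of all positive orders below $\alpha$. If $\beta_+=\beta_-$, then $\theta=\pi/2$ and $p_{\mu_1^0}$ is purely imaginary on the imaginary axis. In that case $\mu_1^0$ is symmetric, and so is $\nu$. ∎

## 8. Proof of Theorem E

We recall the model of [JL, §3]. Let $X_j$ act on a Hilbert space $H_j$ with unit vector $\xi_j$, and put $H_j^\circ=\xi_j^\perp$. For a word $w=j_1\cdots j_m$, put $H_w^\circ=H_{j_1}^\circ\otimes\dots\otimes H_{j_m}^\circ$, with $H_\emptyset^\circ=\mathbb C\xi$. The product space is $H=\bigoplus_{w\in T}H_w^\circ$, and laws on it are taken in the state given by $\xi$.

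Whenever $jw\in T$, we have $H_w^\circ\oplus H_{jw}^\circ\cong H_j\otimes H_w^\circ$. The copy $\tilde X_j$ acts as $X_j\otimes1$ on each of these mutually orthogonal subspaces, and as $0$ on their complement. It is self-adjoint.

For $R>0$, put $E_j=1_{\{|x|>R\}}(\tilde X_j)$ and $\eta^2=\max_j\mu_j(|x|>R)$. Let $\Pi_j$ be the projection onto the summands indexed by words beginning with $j$. For $x_j\in E_jH$, the vector $(1-\Pi_j)x_j$ is the component of $x_j$ along $\xi_j$ in the first tensor factor. Its norm is therefore at most $\eta\|x_j\|$. The $\Pi_j$ are mutually orthogonal, so
$$\Big\|\sum_jx_j\Big\|\ge\big(\sqrt{1-\eta^2}-\eta\sqrt N\big)\Big(\sum_j\|x_j\|^2\Big)^{1/2}.$$
For large $R$, the summation map $V:\bigoplus_jE_jH\to H$ is thus an isomorphism onto a closed subspace $K$.

The operator $A=\bigoplus_j\tilde X_j|_{E_jH}$ is self-adjoint. Hence $VAV^*$ is self-adjoint on $K$, and it vanishes on $K^\perp$. Since $V^*x=(E_jx)_j$, we have $VAV^*=\sum_j\tilde X_jE_j$, with domain $\bigcap_j\operatorname{Dom}\tilde X_j$. Adding the bounded self-adjoint operator $\sum_j\tilde X_j(1-E_j)$ shows that $\sum_j\tilde X_j$ is self-adjoint on this domain.

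As $R\to\infty$, the bounded operators $\sum_j\tilde X_j(1-E_j)$ converge to $\sum_j\tilde X_j$ pointwise on its domain. They therefore converge in the strong resolvent sense [RS, Theorem VIII.25], so their laws converge. These laws are the $T$-free convolutions of the laws of the truncated operators [DJW, Corollary 4.5]. By the continuity in [DJW, Theorem 4.1], their limit is $\boxplus_T(\mu_1,\dots,\mu_N)$. ∎

Operator models for unbounded measures were previously known for free convolution [BV] and for Boolean and monotone convolution [F].
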